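\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}
\title{Stability and instability of the fronts of an acid-mediated invasion model with degenerate tumor diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stability of the monotone traveling fronts of the Gatenby--Gawlinski model, a degenerate PDE--ODE system with no comparison principle. For a concave tumor diffusivity $D(u)$, under one explicit inequality that holds at the parameter values of Gatenby and Gawlinski, we prove that every front, whatever its speed, is nonlinearly exponentially stable in a weighted space. This holds in cylinders of any dimension and width, so planar fronts do not develop fingers. In particular, an open set of compactly supported tumors converges, without logarithmic delay, to a front of speed strictly less than $2\sqrt{rD(0)}$. The proof rests on a relative entropy identity and on an adjoint solution with a prescribed rate of growth, which we construct by shooting. We also show that monotonicity alone does not give stability: for suitable smooth decreasing $D$, the fronts recently constructed by Cao, Griette, Li and Wang have non-real unstable eigenvalues.
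\end{abstract}
\end{frontmatter}

\section{Introduction}
Gatenby and Gawlinski \cite{GG} proposed that a tumor advances by acidifying its surroundings: the acid kills healthy cells, and tumor cells move into the space they leave. With a general tumor diffusivity, their model reads
\begin{equation}\label{model}
\begin{cases}
u_t=u(1-u)-duw,\\
v_t=\nabla\cdot(D(u)\nabla v)+rv(1-v),\\
w_t=\Delta w+c(v-w).
\end{cases}
\end{equation}
Here $u,v,w$ are the densities of healthy cells, tumor cells and acid, and $d,r,c$ are positive constants. The original model has $D(u)=D_0(1-u)$. Following \cite{CGLW}, we assume throughout that $d>1$ and
\begin{enumerate}
\item[$(H_1)$] $D\in C^1([0,1])$, $D'<0$ on $[0,1]$, and $D(1)=0$.
\end{enumerate}

The existence of invasion fronts has been studied at length. For small tumor diffusivity, Fasano, Herrero and Rodrigo \cite{FHR} described the fronts by matched asymptotics, and Davis, van Heijster, Marangell and Rodrigo \cite{DHMR} constructed them by geometric singular perturbation theory. Gallay and Mascia \cite{GM} treated the reduced model in which $w=v$. Recently Cao, Griette, Li and Wang \cite{CGLW} proved under $(H_1)$ that \eqref{model} has a monotone front for each speed $\theta\ge2\sqrt{rD(0)}$. Their paper also describes an earlier result of Chen and Qi for $d<1$.

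A front describes an observable invasion only if it is stable, and on this point little is known. It is asked in \cite{DHMR} whether the observed fronts are pushed or pulled. The spectrum has been studied for scalar degenerate equations by Leyva and Plaza \cite{LP}, and for the reduced model by Swartwood \cite{Sw}. Carter et al.\ \cite{Carter} modified \eqref{model} by adding an Allee effect and acid-induced tumor death. Assuming one-dimensional stability, they showed formally and numerically that planar fronts can then develop fingers. To our knowledge, no front of \eqref{model} itself has been proved stable or unstable.

We prove results in both directions. If $D$ is concave and an explicit inequality holds, then all fronts are nonlinearly stable, also against transverse perturbations. The inequality is satisfied by the parameter values of \cite{GG}. The result covers the fronts of \cite{CGLW}, and also slower fronts with a superexponential tail. The latter behave like pushed fronts and attract an open set of compactly supported data, which is front selection in the sense of Avery and Scheel \cite{AS}. On the other hand, under $(H_1)$ alone the fronts of \cite{CGLW} can be unstable. Our stability theorem is local: we do not prove that every compactly supported tumor converges to a front, and we do not claim that the inequality is sharp.

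The main difficulty is that the acid acts on the tumor through the diffusivity. A local increase of $D(u)$ raises $v$ on one side and lowers it on the other, so neither \eqref{model} nor its linearization preserves order. We divide the perturbation by the translation mode and use a quadratic relative entropy weighted by an adjoint solution $\Psi$. This idea comes from the general relative entropy method of Michel, Mischler and Perthame \cite{MMP} for order-preserving equations; see \cite{BCN} for a discussion of it in the context of fronts. Here the dissipation contains an indefinite term. The key observation is that the dissipation is nevertheless nonnegative when $D(U)\Psi^2$ is nondecreasing, and the main step is to construct such a $\Psi$. The instability comes from the delay with which $D(u)$ responds to $v$ in a thin layer where $D$ is steep.

Section~\ref{s2} states the results. Section~\ref{s3} contains estimates on the profiles and the construction of a steep front. Spectral stability is proved in Section~\ref{s4}, nonlinear stability in Section~\ref{s5}, and instability in Section~\ref{s6}.

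\section{Preliminaries and main results}\label{s2}
We write $D_0=D(0)$ and $f(s)=rs(1-s)$. The fronts connect the tumor state $(0,1,1)$ to the healthy state $(1,0,0)$.

\begin{definition}
A front with speed $\theta>0$ is a classical solution of
\begin{equation}\label{tw}
\begin{cases}
\theta U'+U(1-U-dW)=0,\\
(D(U)V')'+\theta V'+f(V)=0,\\
W''+\theta W'+c(V-W)=0,
\end{cases}
\end{equation}
with $U'>0$, $V'<0$, $W'<0$ on $\R$, that tends to $(0,1,1)$ at $-\infty$ and to $(1,0,0)$ at $+\infty$.
\end{definition}

By \cite[Theorems 2.2 and 2.3]{CGLW}, a front exists for each $\theta\ge2\sqrt{rD_0}$. To a front we associate
\begin{gather*}
\vp=-V',\qquad \gamma=-W',\qquad \sigma=U'/U,\qquad p=1-U,\qquad \cD=D(U),\\
F=\cD\vp,\qquad G=-\cD'/\cD,\qquad a=f'(V),\qquad b=-UD'(U).
\end{gather*}
All of these except $a$ are positive. Writing $f$ for $f(V)$, we have $b\sigma=\cD G$ and $F'=f-\theta\vp$. We define positive constants $\kappa,\nu,\mu_0$ by
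\[
\kappa-\nu=\theta,\qquad \kappa\nu=c,\qquad D_0\mu_0^2+\theta\mu_0=r .
\]
Lemma~\ref{profile} shows that $F/V$ tends either to $\theta$ or to $0$ at $+\infty$. We call the front \emph{steep} in the first case and \emph{shallow} in the second. The tumor profile of a steep front decays faster than every exponential, while that of a shallow front decays at the rate $r/\theta$. The following auxiliary result shows that both types occur. We do not discuss uniqueness.

\begin{proposition}\label{exist}
Under $(H_1)$ there is a steep front. Every steep front has speed $\theta<2\sqrt{rD_0}$.
\end{proposition}

Our stability results use two further hypotheses:
\begin{enumerate}
\item[$(H_2)$] $D\in C^2([0,1])$ and $(1-u)|D'(u)|\le D(u)$ on $[0,1]$;
\item[$(H_3)$] $D_0\,\bigl[cd+20(1+r)(c+r)\bigr]\le r/4$.
\end{enumerate}
Every concave $C^2$ function satisfying $(H_1)$ satisfies $(H_2)$. For the values $D_0=4\times10^{-5}$, $r=1$, $c=70$, $d=12.5$ of \cite{GG} (see also \cite{Carter}), the left side of $(H_3)$ is $0.1486$, so $(H_3)$ holds.

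We pose \eqref{model} on $\Omega=\R\times\mathbb T$, where $\mathbb T$ is a flat torus of dimension $n-1\ge0$ with arbitrary periods. A \emph{solution} is a distributional solution with values in $[0,1]^3$ such that $u>0$ and $w$ are continuous, $v\in C([0,\infty);L^2_{\rm loc})$, $v(0)\not\equiv0$, and $\sqrt{D(u)}\,\nabla v\in L^2_{\rm loc}(\Omega\times[0,\infty))$. For $t>0$ we have $w>0$ and hence $u<1$, so the second equation is locally uniformly parabolic. Solutions exist for all continuous initial data with these ranges: replace $D$ by $D+\ve$, apply Schauder's theorem to the map $v\mapsto w\mapsto u\mapsto v$, and let $\ve\to0$ using the local energy inequality. Our results apply to every solution.

Given a front and $\xi\in\R$, put $z=x_1-\theta t-\xi$ and define the perturbation $y^\xi=(h,g,\rho)$, as a function of $(z,x_2,\dots,x_n,t)$, by
\[
v=V(z)+h,\qquad w=W(z)+g,\qquad u=U(z)e^{-\rho}.
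\]
We write $y=y^0$. As in \cite{Sat}, we use exponential weights. Fix
\[
0<\alpha<\min\Bigl\{\frac{\mu_0}2,\frac\kappa2,\frac\theta{D_0}\Bigr\},\qquad \beta=\frac r\theta+\frac\alpha2,\qquad N(z)=e^{\alpha z}+e^{\beta z},
\]
and set
\[
\|y\|^2=\int_\Omega\Bigl[N^2|h|^2+e^{2\alpha z}\bigl(|g|^2+|\rho|^2+|\rho_z|^2\bigr)\Bigr],\qquad
|y|_\infty=\sup_\Omega e^{\alpha z/n}(|g|+|\rho|).
\]
Let $X(\Omega)$ be the Hilbert space with norm $\|\cdot\|$. Linearizing at the front and separating a transverse Fourier mode of wave number $q\ge0$ gives
\begin{equation}\label{ev}
\begin{cases}
\lambda h=(\cD h')'+\theta h'+(a-\cD q^2)h-(b\vp\rho)',\\
\lambda g=g''+\theta g'-(c+q^2)g+ch,\\
\lambda\rho=\theta\rho'-U\rho+dg.
\end{cases}
\end{equation}
For $\lambda=q=0$ this is solved by the translation mode $\Phi=(\vp,\gamma,\sigma)$, which lies in $X(\R)$ exactly when the front is steep.

\begin{theorem}\label{spec}
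Assume $(H_1)$--$(H_3)$ and take any front. If $\re\lambda\ge0$ and \eqref{ev} has a nonzero solution in $X(\R)$, then the front is steep, $\lambda=q=0$, and the solution is a multiple of $\Phi$. This eigenvalue is algebraically simple.
\end{theorem}

\begin{theorem}\label{nonlin}
Assume $(H_1)$--$(H_3)$ and take any front and any $\mathbb T$. There are $\delta,\mu,C>0$ such that every solution with $\|y(0)\|+|y(0)|_\infty\le\delta$ satisfies
\[
\|y^{\xi}(t)\|\le Ce^{-\mu t}\|y(0)\|,\qquad t\ge0,
\]
for some $\xi$ with $|\xi|\le C\|y(0)\|$. If the front is shallow, then $\xi=0$.
\end{theorem}

The weights vanish at $-\infty$, so the data may differ from the front by order one far behind it. In particular, take a steep front and a cutoff $\vartheta$ with bounded derivative that equals $1$ on $[-L,L]$. The data $(U^\vartheta,\vartheta V,\vartheta W)$ coincide with the healthy state outside a compact set. By Lemma~\ref{profile} they satisfy the hypothesis of Theorem~\ref{nonlin} when $L$ is large, and so do all nearby data. The leading edge of each such tumor therefore converges exponentially to the steep front centered at $x_1=\theta t+\xi$, with $\theta<2\sqrt{rD_0}$.

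Finally, the additional hypotheses cannot simply be dropped.

\begin{theorem}\label{unst}
Let $c>0$, $d>1$ and $\theta>0$. There are $r>0$ and $D\in C^\infty([0,1])$ satisfying $(H_1)$ and $2\sqrt{rD_0}<\theta$ with the following property. For every front with speed $\theta$, problem \eqref{ev} with $q=0$ has a nonzero solution in $X(\R)$ for some non-real $\lambda$ with $\re\lambda>0$.
\end{theorem}

\section{Estimates and construction of the fronts}\label{s3}
Define a kernel $K$ of integral one and a positive operator $\cT$ by
\[
K(z)=\frac c{\kappa+\nu}\begin{cases}e^{-\kappa z},&z\ge0,\\ e^{\nu z},&z<0,\end{cases}
\qquad
\cT g(z)=\frac d\theta\int_z^\infty e^{-\frac1\theta\int_z^sU}g(s)\,ds .
\]
Let $V$ be continuous and nonincreasing, with limits $1$ and $0$. As in \cite[Section 3]{CGLW}, the third equation of \eqref{tw} and the linear equation for $1/U$ have, with the prescribed limits, the unique solutions
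\begin{equation}\label{WU}
W=K*V,\qquad \frac1{U(z)}=\frac1\theta\int_0^\infty\exp\Bigl(-\frac t\theta+\frac d\theta\int_0^tW(z+s)\,ds\Bigr)dt .
\end{equation}

\begin{lemma}\label{acid}
Let $k=\sup\gamma/W$ and $A=(1+\theta k)(2+\theta k/c)$. Then $U'>0$, $\sigma=\cT\gamma$, and
\[
k\le\kappa,\qquad\gamma'\le\nu\gamma,\qquad U'\le kp,\qquad p<dW,\qquad \frac dp\le d+\frac AV .
\]
For a front, also $k\le\sup\vp/V$.
\end{lemma}
\begin{proof}
The bounds $-\kappa K\le K'\le\nu K$ give $k\le\kappa$ and $\gamma'\le\nu\gamma$. For a front, $\gamma=K*\vp$ gives the last claim. Since $W'<0$, \eqref{WU} shows that $U'>0$, so $\theta\sigma=dW-p>0$. Differentiating gives $\theta\sigma'=U\sigma-d\gamma$, whence $\sigma=\cT\gamma$. The function $P=kp-U'$ satisfies
\[
\theta P'=UP-dU(kW-\gamma)-U'(dW-p)\le UP,\qquad P(+\infty)=0,
\]
and therefore $P\ge0$. Finally,
\[
c(V-W)=\gamma'+\theta\gamma\le\kappa kW\le(\theta k+c)W,\qquad (1-p)(dW-p)=\theta U'\le\theta kp .
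\]
Thus $V\le(2+\theta k/c)W$ and $dW\le p(1+\theta k+dW)$, which give the bound on $d/p$.
\end{proof}

\begin{lemma}\label{ode}
Let $F>0$ solve $F_s=\theta-\Gamma(s)/F$ on $(0,1)$, where $\Gamma\ge0$ and $F(0+)=F(1-)=0$. Let $\mu>0$.

{\rm(i)} If $\Gamma(s)\le(\mu^2+\theta\mu)(1-s)$ on $[s_0,1)$, then $F(s_0)\le\mu(1-s_0)$. The same holds with both inequalities reversed.

{\rm(ii)} $\theta\ge6\int_0^1\sqrt{2(1-s)^3\Gamma(s)}\,ds$. In particular, $\Gamma\ge c_1sf(s)$ implies $\theta^2\ge c_1r/2$.
\end{lemma}
\begin{proof}
(i) As a function of $t=1-s$, the difference $F-\mu t$ vanishes at $t=0$ and decreases wherever it is positive. The other case is symmetric. (ii) Following Benguria and Depassier \cite{BD}, multiply the equation by $(1-s)^2$ and integrate. This gives $\theta/3=\int_0^1[2(1-s)F+(1-s)^2\Gamma/F]\,ds$. Now use the inequality of arithmetic and geometric means.
\end{proof}

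\begin{lemma}\label{profile}
Assume $(H_1)$. For a front, put $\Theta=F/V$ and $\ell=\vp/V$. Then $G$ is bounded and
\begin{equation}\label{Fb}
F<\theta V,\qquad F\le D_0\mu_0(1-V),\qquad \vp\ge\mu_0V(1-V),\qquad f\ge\mu_0F .
\end{equation}
As $z\to-\infty$ we have $\vp/(1-V)\to\mu_0$ and $\vp'=O(\vp)$. As $z\to+\infty$, one of the following holds.

{\rm(i)} $\Theta\to\theta$. Then $V,\vp,\vp'$ decay faster than every exponential, $\vp'=O(\vp/\cD)$, and $W,\gamma,p,\sigma=O(e^{-\kappa z})$.

{\rm(ii)} $\Theta\to0$. Then $\ell\to r/\theta$ and $\vp'=O(\vp)$.

\noindent If $\theta\ge2\sqrt{a_*}$, where $a_*=rD_0$, then {\rm(ii)} holds. If $\theta>2\sqrt{a_*}$, then either $\sup\ell\le r/\sqrt{\theta^2-4a_*}$, or $\sup\ell$ is attained at a point where $G>k$.
\end{lemma}
\begin{proof}
By $(H_1)$ and Lemma~\ref{acid}, $G\le CU'/p\le Ck$. Since $(\theta V-F)'=-f<0$, the function $F$ has limits at $\pm\infty$. They vanish because $\vp\ge F/D_0$ is integrable. Hence $F<\theta V$.

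As a function of $s=V$, the flux $F$ satisfies the equation of Lemma~\ref{ode} with $\Gamma=\cD f$. Part (i) with $\mu=D_0\mu_0$ gives the second inequality in \eqref{Fb}. Applied with $\mu^2+\theta\mu=r\cD(z)V(z)$, it gives $F(z)\ge\mu(1-V(z))$, where
\[
\mu\ge\frac{r\cD V}{\theta+D_0\mu_0}=\mu_0\cD V .
\]
This is the third inequality. The fourth follows from the first two by writing $F=F(1-V)+FV$.

Direct computation gives
\begin{gather}
\Theta'=r(1-V)-\frac{\Theta(\theta-\Theta)}\cD,\qquad \cD\ell'=r(1-V)-\ell(\theta-\Theta-\cD G),\label{ric}\\
\frac{\vp'}\vp=G+E,\qquad E:=\frac{f/\vp-\theta}\cD,\qquad \cD E'=\cD GE-a-\frac f\vp(G+E).\label{phi}
\end{gather}
The claims at $-\infty$ follow from \eqref{Fb} and \eqref{phi}. Since $\cD(+\infty)=0$ and $0<\Theta<\theta$, the first equation in \eqref{ric} forces $\Theta\to\theta$ or $\Theta\to0$. In the first case $\ell=\Theta/\cD\to\infty$, while $1/\cD$ grows at most exponentially; this and Lemma~\ref{acid} give (i). In the second case \eqref{ric} gives $\ell\to r/\theta$. Then $f/\vp\to\theta$, so $E$ is bounded by \eqref{phi}.

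Let $\theta\ge2\sqrt{a_*}$ and $\theta_-=(\theta-\sqrt{\theta^2-4a_*})/2$. We have $\Theta(-\infty)=0$, and $\Theta'<0$ whenever $\Theta=\theta_-$. So $\Theta<\theta_-$ and (ii) holds. If $\sup\ell>r/\theta$, the supremum is attained. If $G\le k$ at such a point, then $\cD G\le\cD\ell=\Theta$ there, and \eqref{ric} gives $\ell(\theta-2\theta_-)\le r$.
\end{proof}

\begin{lemma}\label{const}
Under $(H_1)$--$(H_3)$, every front satisfies
\[
G\le k,\qquad \theta k\le\tfrac65r,\qquad D_0k<\tfrac25\theta,\qquad cD_0\bigl(d+\tfrac{50}7A\bigr)\le\tfrac r4 .
\]
\end{lemma}
\begin{proof}
Hypothesis $(H_2)$ gives $G\le U'/p\le k$ and $\cD\ge D_0p$. Hypothesis $(H_3)$ gives $D_0\le1/80$ and $cD_0/r\le1/80$.

If $\theta^2\ge16rD_0$, then Lemmas~\ref{acid} and \ref{profile} give $\theta k\le2r/\sqrt3<\frac65r$. Hence $D_0k/\theta\le\frac65rD_0/\theta^2<\frac25$. If $\theta^2<16rD_0$, then $k\le\kappa\le\theta+\sqrt c$ gives $\theta k\le16rD_0+4\sqrt{rcD_0}<\frac65r$. In both cases $cA\le\frac{12}5(1+r)(c+r)$, so the last inequality follows from $(H_3)$.

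It remains to bound $D_0k/\theta$ in the second case. Since $A\ge2$ and $d>1$, Lemma~\ref{acid} gives $p\ge V/(1+A)\ge2V/(3A)$. Lemma~\ref{ode}(ii) then gives $\theta^2\ge rD_0/(3A)$. Therefore
\[
\frac{D_0k}\theta\le D_0+\sqrt{\frac{3cAD_0}r}\le\frac1{80}+\frac3{10}<\frac25 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
The bound on the speed is contained in Lemma~\ref{profile}. By Lemma~\ref{acid} there is $c_1\in(0,D_0]$ such that \eqref{WU} gives $D(U)\ge c_1V$ for every $V$ and every $\theta\le2\sqrt{rD_0}$. Let $\mathcal A$ be the set of continuous nondecreasing functions $e$ on $(0,1)$ with $c_1s\le e(s)\le D_0$. It is convex and closed under locally uniform convergence. For $j\ge4$ put $f_j(s)=r(s-1/j)_+(1-s)$.

For $e\in\mathcal A$ and $\theta\ge0$, solve $Y_s=2\theta\sqrt{Y_+}-2ef_j$ backward from $Y(1)=0$. The right side is monotone in $Y$. So the solution is unique, positive on $(1/j,1)$, and continuous and nonincreasing in $\theta$. Exactly one $\theta>0$ therefore gives $\sqrt{Y(1/j)}=\theta/j$. Set $F=\sqrt Y$ on $[1/j,1)$ and $F=\theta s$ on $(0,1/j]$. Then $F_s=\theta-ef_j/F$ and $F\le\theta s$. Moreover,
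\begin{equation}\label{half}
4re(s_0)\le\theta^2\quad\Longrightarrow\quad F>\theta s/2\ \text{ on }(0,s_0],
\end{equation}
because $F_s>\theta/2$ at a first point of equality. As $F(1)=0$, it follows that $\theta<2\sqrt{rD_0}$. Lemma~\ref{ode} bounds $\theta$ from below, independently of $e$ and $j$. Together with the Lipschitz bound on $Y$ near $1/j$, it also bounds $F$ from below on compact subsets of $(0,1)$, independently of $e$. By uniqueness, $(\theta,F)$ depends continuously on $e$.

Let $Z(s)=\int_s^{1/2}e/F$. Lemma~\ref{ode}(i) gives $Z(1-)=-\infty$. Let $V$ be the inverse of $Z$, extended by $0$ if $Z(0+)<\infty$, and define $W,U$ by \eqref{WU}. The map $e\mapsto D(U(Z))$ is continuous from $\mathcal A$ to $\mathcal A$, and its range is locally equi-Lipschitz. By the Schauder--Tychonoff theorem it has a fixed point $e_j$.

By Lemma~\ref{ode}, the above bounds are uniform for large $j$ on each compact subset of $(0,1)$. A subsequence therefore converges to $(e,\theta,F)$ with $F_s=\theta-ef/F$ and $e=D(U(Z))$. If $Z(0+)$ were finite, then $e(0+)>0$, and $F\le\theta s$ would give $Z(0+)=\infty$. Hence $Z(0+)=\infty$ and $e(0+)=0$, and $(U,V,W)$ is a front. Choose $s_0$ with $4re(s_0)<\theta^2$. Applying \eqref{half} to $e_j$ gives $F\ge\theta s/2$ on $(0,s_0]$, so the front is steep.
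\end{proof}

\section{Spectral stability of traveling wave solutions}\label{s4}
In this section we assume $(H_1)$--$(H_3)$ and fix a front. We first construct the weight for the relative entropy.

\begin{lemma}\label{dual}
There are functions $\Psi>0$ and $\omega\ge0$ on $\R$ such that
\begin{gather}
(\cD\Psi')'-\theta\Psi'+a\Psi+c\omega=0,\qquad \Psi'\ge\tfrac k2\Psi,\label{d1}\\
\int_\R b\vp\Psi'\,\cT(K*e)\le\int_\R c\omega e\qquad\text{for every function }e\ge0 .\label{d2}
\end{gather}
The functions $\Psi,\Psi',\omega$ are bounded for $z\le0$. For $z\ge0$ we have $\omega\le Ce^{\kappa z}$ and $\cD\Psi'\le C\Psi$. As $z\to+\infty$, $\Psi\le e^{Cz}$ for a steep front and $\Psi\le e^{(\kappa+r/\theta+o(1))z}$ for a shallow front.
\end{lemma}
\begin{proof}
The adjoint of \eqref{ev} at $\lambda=q=0$ can be written as
\begin{equation}\label{adj}
\begin{aligned}
(\cD\Psi')'&=\theta\Psi'-a\Psi-c\omega,&\qquad \omega'&=\kappa\omega-\tau,\\
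\theta\varpi'&=-U\varpi+b\vp\Psi',&\tau'&=-\nu\tau+d\varpi .
\end{aligned}
\end{equation}
For $t>0$ we solve it from $z=-L$ with $\Psi=1$, $\Psi'=k$, $\omega=t$ and $\varpi=\tau=0$. With $m=\Psi'/\Psi$ and $\Lambda=a+c\omega/\Psi$,
\begin{equation}\label{m}
\cD m'=m(\theta+\cD G-\cD m)-\Lambda .
\end{equation}
Let $Z$ be the first point at which $m=k/2$ or $\omega=0$. On $(-L,Z]$, $\Psi$ increases and $\varpi,\tau>0$.

\emph{Step 1: exits are transversal.} If $\omega(Z)=0$, then $\omega'(Z)=-\tau(Z)<0$. We claim that
\begin{equation}\label{claim}
m(Z)=k/2\quad\Longrightarrow\quad\Lambda(Z)\ge\tfrac35k\theta .
\end{equation}
This implies $m'(Z)<0$, since by Lemma~\ref{const} the first term on the right of \eqref{m} is at most $\frac k2(\theta+D_0k/2)<\frac35k\theta$ at $Z$.

To prove the claim we bound $\tau$. Since $U$ increases, integrating the formula for $\varpi$ gives $\int_{-L}^z\varpi\le\int_{-L}^zb\vp\Psi'/U$. By $(H_2)$, $b\vp/U\le F/p$. For $s\le z$ we have $p(s)\ge p(z)$, and \eqref{Fb} gives $F(s)\le D_0\mu_0(1-V(z))\le D_0\vp(z)/V(z)$. Hence
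\begin{equation}\label{tau}
\tau\le d\int_{-L}^z\varpi\le\frac{dD_0}{pV}\,\vp\Psi\le\frac{D_0}V\Bigl(d+\frac AV\Bigr)\vp\Psi .
\end{equation}
By Lemma~\ref{const}, $c\tau\le2r\vp\Psi$ wherever $V\ge\frac7{50}$.

If $V(Z)\le\frac7{50}$, then $\Lambda(Z)\ge a(Z)\ge\frac{18}{25}r\ge\frac35k\theta$. Otherwise let $z_1\in[-L,Z)$ be the last point where $m=k$. There $m'\le0$, so \eqref{m} gives $\Lambda(z_1)\ge k(\theta-D_0k)>\frac35k\theta$. On $[z_1,Z]$ we have $m\le k\le\kappa$, and so
\[
\Lambda'=2r\vp+\frac{c(\kappa-m)\omega-c\tau}\Psi\ge0 .
\]
This proves \eqref{claim}.

\emph{Step 2: the two exits do not occur together.} From \eqref{tw} and \eqref{adj},
\begin{equation}\label{wr}
(F\Psi'-f\Psi)'=FG\Psi'-c\omega\vp,
\end{equation}
and similarly $(\theta\varpi\sigma)'=FG\Psi'-d\varpi\gamma$ and $(\tau\gamma+\omega(\gamma'-\nu\gamma))'=d\varpi\gamma-c\omega\vp$. Thus
\[
F\Psi'-f\Psi-\theta\varpi\sigma-\tau\gamma-\omega(\gamma'-\nu\gamma)
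\]
is constant. Since $\gamma'\le\nu\gamma$, its value at $-L$ is at least $-f(V(-L))$.

Suppose that $m(Z)=k/2$ and $\omega(Z)=0$. Then $a(Z)>0$ by \eqref{claim}, so $V(Z)<1/2$. Also, by \eqref{Fb} and $\Psi\ge1$,
\[
(\mu_0-k/2)F(Z)\le f(V(-L)).
\]
Here $\mu_0>k/2$, because $D_0k^2/4+\theta k/2<\frac35\theta k<r$. Given $L'>0$, this is impossible for $Z\le L'$ once $L$ is large.

\emph{Step 3: shooting.} Fix such $L'$ and $L\ge L'$. Consider the set of $t$ for which $Z<L'$ and $\omega(Z)=0$, and the set for which $Z<L'$ and $m(Z)=k/2$. By Steps 1 and 2 they are open and disjoint. The first contains all small $t$, since $\tau>0$, and the second contains all large $t$, by \eqref{m}. So for some $t$ there is no exit in $[-L,L')$.

Normalize $(\Psi,\Psi',\omega,\tau,\varpi)(0)$ to have length one and let $L'\to\infty$. A subsequence converges to a nonzero nonnegative solution of \eqref{adj} on $\R$ that satisfies $\Psi'\ge k\Psi/2$ and $\tau\le dD_0\vp\Psi/(pV)$. If $\Psi$ vanished at a point, it would vanish to the left of it, and so would the whole solution. Hence $\Psi>0$. By variation of constants and nonnegativity,
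\begin{gather*}
\varpi(z)\ge\frac1\theta\int_{-\infty}^ze^{-\frac1\theta\int_s^zU}b\vp\Psi'\,ds,\qquad
\tau(z)\ge d\int_{-\infty}^ze^{-\nu(z-s)}\varpi\,ds,\\
\omega(z)\ge\int_z^\infty e^{-\kappa(s-z)}\tau\,ds .
\end{gather*}
The last two give $c\omega(z)\ge\int K(s-z)\,d\,\varpi(s)\,ds$, and \eqref{d2} follows from Tonelli's theorem.

\emph{Step 4: growth.} For $z\le0$, $\Psi$ and $\tau$ are bounded. Integrating the equations for $\omega$ and $\cD\Psi'$ leftward from $0$ shows that these are bounded too. For $z\ge0$ we use $\omega'\le\kappa\omega$ and the fact that $\cD\Psi'-\theta\Psi$ decreases once $a>0$. Taking $e=\mathbf 1_{[-1,0]}$ in \eqref{d2} gives
\begin{equation}\label{int}
\int_0^\infty e^{-\kappa z}\vp\Psi'\,dz<\infty .
\end{equation}
For a shallow front $\vp=e^{-(r/\theta+o(1))z}$, and the bound on $\Psi$ follows.

For a steep front let $Y=F\Psi'-f\Psi$. By \eqref{wr}, $(\cD Y)'\ge-c\cD\omega\vp$. If $Y(z_0)>c\int_{z_0}^\infty\omega\vp$ at some point, then $\cD Y$ has a positive lower bound on $[z_0,\infty)$. This gives $\vp\Psi'\ge Y/\cD\ge C^{-1}e^{2\kappa z}$, contradicting \eqref{int}. Hence $Y\le c\int_z^\infty\omega\vp\le Ce^{\kappa z}V$ for $z\ge0$. Since $F/V\to\theta$, we obtain $\Psi'\le C(\Psi+e^{\kappa z})$.
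\end{proof}

For $\re\lambda\ge0$, the last two equations of \eqref{ev} are solved in $X(\R)$ by
\begin{equation}\label{res}
g=K_{\lambda,q}*h,\qquad \rho(z)=\frac d\theta\int_z^\infty e^{-\frac1\theta\int_z^s(\lambda+U)}g(s)\,ds,
\end{equation}
where
\[
K_{\lambda,q}(z)=c\int_0^\infty\frac{e^{-(\lambda+c+q^2)t-(z+\theta t)^2/4t}}{\sqrt{4\pi t}}\,dt .
\]
We have $K_{0,0}=K$, and $|K_{\lambda,q}|<K$ everywhere if $(\lambda,q)\ne(0,0)$. Also $|\rho|\le\cT|g|$.

\begin{lemma}\label{decay}
Let $(h,g,\rho)\in X(\R)$ solve \eqref{ev} with $\re\lambda\ge0$. Then
\begin{equation}\label{fin}
\int_\R\frac{(1+\Psi)(|h|^2+\cD|h'|^2+\vp^2|\rho|^2)+\omega|h|^2}\vp<\infty .
\end{equation}
For a steep front, the same holds if $\lambda=q=0$ and the left sides of \eqref{ev} are replaced by $\Phi$.
\end{lemma}
\begin{proof}
We use weighted estimates of Agmon type \cite{Ag}. Let $S=-(b\vp\rho)'$, or $S=-(b\vp\rho)'-\vp$ in the second case. Let $\Xi$ be a locally Lipschitz function with $\Xi'=\alpha$ near $-\infty$ and $\Xi'=\beta$ near $+\infty$. Testing the first equation with $e^{2\Xi}\bar h$ gives
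\[
\int\cD|(e^\Xi h)'|^2+\int Pe^{2\Xi}|h|^2\le\int e^{2\Xi}|h||S|,\qquad P=\theta\Xi'-\cD\Xi'^2-a .
\]
Note that $P$ has positive limits at $\pm\infty$.

Now let $\Xi$ be a larger weight such that $e^\Xi S\in L^2$ and $P\ge C^{-1}(1+\cD\Xi'^2)$ outside a compact set. Replace $\Xi'$ by $\alpha$ on $z<-j$ and by $\beta$ on $z>j$, and let $j\to\infty$. We find that $e^\Xi h$ and $\sqrt\cD e^\Xi h'$ are in $L^2$. We apply this at each end.

Near $-\infty$ take $e^{2\Xi}=1/(1-V)$, which is comparable to $1/\vp$. Then $P\to r-\theta\mu_0/2-D_0\mu_0^2/4>0$. Since $2\alpha<\mu_0$, both $e^{2\Xi}|S|^2$ and $\vp|\rho|^2$ are integrable there.

Near $+\infty$, for a steep front, take $\Xi'=3\theta/(4\cD)$. Then $P\ge3\theta^2/(16\cD)-r$, and $e^\Xi(\vp+|\vp'|)$ decays faster than every exponential. By \eqref{Fb}, $1/\vp\le Ce^{4\Xi/3}$, while $\Psi+\omega\le Ce^{2\Xi/3}$.

Near $+\infty$, for a shallow front, any constant slope $\Xi'>r/\theta$ gives $P\ge C^{-1}$. If $e^{lz}h\in L^2$ with $\alpha\le l\le3\kappa/4$, then \eqref{res} gives $e^{lz}\rho\in H^1$. So $e^{l'z}S$, and hence $e^{l'z}h$, is square integrable at $+\infty$ for all $l'<l+r/\theta$. After finitely many steps, $e^{3\kappa z/4}\rho\in H^1$, and $e^{lz}(|h|+\sqrt\cD|h'|)$ is square integrable at $+\infty$ for all $l<r/\theta+3\kappa/4$.

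In each case, \eqref{fin} follows from the growth bounds in Lemma~\ref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec}]
Put $\zeta=h/\vp$, $\chi=\rho/\sigma$ and $J=\zeta'+G(\zeta-\chi)$. Since $b\vp\rho=FG\chi$ and $\cD\vp'=f-\theta\vp+FG$, the first equation of \eqref{ev} becomes
\[
(\lambda+\cD q^2)\vp\zeta=(FJ)'+f\zeta' .
\]
Multiply by $2\Psi\bar\zeta$ and take real parts. Using \eqref{wr} and $2\re\bar\zeta(\zeta-\chi)=|\zeta|^2-|\chi|^2+|\zeta-\chi|^2$, we obtain
\begin{equation}\label{entropy}
2(\re\lambda+\cD q^2)\Psi\vp|\zeta|^2+\mathcal Q+c\omega\vp|\zeta|^2-FG\Psi'|\chi|^2=\mathcal B',
\end{equation}
where $\mathcal B=2\Psi F\re(\bar\zeta J)+(f\Psi-F\Psi')|\zeta|^2$ and
\[
\mathcal Q=2\Psi F\Bigl|\zeta'+\frac G2(\zeta-\chi)\Bigr|^2+FG\Bigl(\Psi'-\frac G2\Psi\Bigr)|\zeta-\chi|^2 .
\]
Since $\Psi'\ge k\Psi/2$ and $G\le k$, we have $\mathcal Q\ge0$.

Because $FJ=\cD h'-(f/\vp-\theta)h-b\vp\rho$ and $f/\vp$ is bounded, Lemma~\ref{decay} shows that $\mathcal B$ is integrable. So $\mathcal B$ tends to $0$ along sequences going to $\pm\infty$.

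Recall that $\gamma=K*\vp$ and $\sigma=\cT\gamma$. By \eqref{res} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|g|^2/\gamma\le K*(\vp|\zeta|^2),\qquad |\rho|^2/\sigma\le\cT(|g|^2/\gamma).
\end{equation}
Hence, by \eqref{d2} and \eqref{fin},
\begin{equation}\label{chain}
\int FG\Psi'|\chi|^2=\int b\vp\Psi'\frac{|\rho|^2}\sigma\le\int b\vp\Psi'\,\cT\bigl(K*(\vp|\zeta|^2)\bigr)\le\int c\omega\vp|\zeta|^2<\infty .
\end{equation}
Integrating \eqref{entropy} gives the opposite inequality between the two ends. So equality holds throughout \eqref{chain}, and the first inequality in \eqref{cs} is an equality. For a nonzero solution we have $h\not\equiv0$. Equality then forces $\lambda=q=0$, since otherwise $|K_{\lambda,q}|<K$, and it forces $\zeta$ to be constant. Thus the solution is a multiple of $\Phi$, and the front is steep.

It remains to exclude a generalized eigenfunction, which we may take to be real. Applied to $\Phi$, the above argument gives equality in \eqref{d2} for $e=\vp>0$. Hence equality holds for every $e\ge0$. Suppose that $(h,g,\rho)\in X(\R)$ solves \eqref{ev} with $q=0$ and with $\Phi$ on the left. Then $g=K*(h-\gamma/c)$ and $\rho=\cT(g-\sigma/d)\le\cT(K*h)$. Multiply the first equation by $\Psi$ and integrate by parts, as Lemma~\ref{decay} permits. By \eqref{d1},
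\[
0<\int\Psi\vp=\int b\vp\Psi'\rho-\int c\omega h\le\int b\vp\Psi'\,\cT(K*h)-\int c\omega h=0,
\]
a contradiction.
\end{proof}

\section{Nonlinear stability of traveling wave solutions}\label{s5}
We keep $(H_1)$--$(H_3)$. The perturbation satisfies
\begin{equation}\label{pert}
\begin{cases}
h_t=\nabla\cdot(D(u)\nabla h)+\theta h_z+r(1-V-v)h-\bigl(\vp(D(u)-\cD)\bigr)_z,\\
g_t=\Delta g+\theta g_z+c(h-g),\\
\rho_t=\theta\rho_z+(u-U)+dg .
\end{cases}
\end{equation}
Since $\cD$ degenerates, $D(u)-\cD$ cannot be treated as a small perturbation of the principal part. We use instead one energy estimate that holds both for \eqref{pert} and for its linearization. Write $\|g\|_\alpha=\|e^{\alpha z}g\|_{L^2(\Omega)}$ and $\Omega_R=\Omega\cap\{|z|<R\}$.

\begin{lemma}\label{energy}
There are $\mu_1,\delta_1,R,C>0$ such that every solution satisfies
\begin{gather}
\|y(t)\|^2+\int_0^t\!\!\int_\Omega D(u)N^2|\nabla h|^2\le Ce^{Ct}\|y(0)\|^2,\label{e1}\\
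|y(t)|_\infty\le C\Bigl(|y(0)|_\infty+\sup_{s\le t}\|y(s)\|^{1/n}\Bigr).\label{e2}
\end{gather}
If $|y(s)|_\infty\le\delta_1$ on $[0,t]$, then
\begin{equation}\label{e3}
\|y(t)\|^2\le Ce^{-2\mu_1t}\|y(0)\|^2+C\int_0^te^{-2\mu_1(t-s)}\|h(s)\|^2_{L^2(\Omega_R)}\,ds .
\end{equation}
For the linearized system, \eqref{e1} (with $\cD$ in place of $D(u)$) and \eqref{e3} hold without any smallness condition.
\end{lemma}
\begin{proof}
Since $u,U\le1$, we have $|u-U|\le|\rho|$ and $(u-U)\rho\le0$. Also $u_z=u(\sigma-\rho_z)$ and $\sigma$ is bounded. Therefore
\[
(u-U)_z=\sigma(u-U)-u\rho_z,\qquad |D(u)-\cD|+|(D(u)-\cD)_z|\le C(|\rho|+|\rho_z|).
\]
Let $l=N'/N$. Testing the first equation with $N^2h$ gives
\begin{align*}
\frac12\frac d{dt}\int N^2h^2+\int D(u)|\nabla(Nh)|^2\le{}&\int\bigl[D(u)l^2-\theta l+r(1-V)\bigr]N^2h^2\\
&+C\int N^2|h|(\vp+|\vp'|)(|\rho|+|\rho_z|).
\end{align*}
The upper limit of the bracket is at most $D_0\alpha^2-\theta\alpha<0$ at $-\infty$. If $|y|_\infty\le\delta_1$, it is at most $C\delta_1\beta^2-\theta\alpha/2$ at $+\infty$, which is negative for small $\delta_1$. By Lemma~\ref{profile}, $e^{-\alpha z}N(\vp+|\vp'|)\to0$ at both ends. Since $\alpha<\kappa$, we also have $c+\theta\alpha-\alpha^2>0$.

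Let $E_1=\int N^2h^2$, $E_2=\|g\|_\alpha^2$, $E_3=\|\rho\|_\alpha^2$ and $E_4=\|\rho_z\|_\alpha^2$. It follows that there is $\mu_2>0$ such that, for each $\eta>0$ and a suitable $R=R(\eta)$,
\begin{align*}
E_1'&\le-\mu_2E_1+\eta(E_3+E_4)+C_\eta\|h\|^2_{L^2(\Omega_R)},&
E_2'&\le-\mu_2(E_2+\|g_z\|_\alpha^2)+CE_1,\\
E_3'&\le-\mu_2E_3+CE_2,&
E_4'&\le-\mu_2E_4+C(E_3+\|g_z\|_\alpha^2).
\end{align*}
In the last two, the damping comes from the transport term and the weight. Consider $E_1+\ve E_2+\ve^2E_3+\ve^3E_4$, choosing first $\ve$ and then $\eta$ small. This gives \eqref{e3}.

Without smallness the bracket is still bounded, and we obtain \eqref{e1}. To justify these computations, first use truncated weights that decay at infinity and have bounded logarithmic derivative, and then let the truncation recede. The linear case is identical.

Finally, $|h|\le1$ gives $\|e^{\alpha z/n}h\|_{L^{2n}}\le\|y\|^{1/n}$. The $L^{2n}$--$L^\infty$ estimate for the damped heat equation then gives \eqref{e2} for $g$. For $\rho$, integrate $|\rho|_t\le\theta|\rho|_z+d|g|$ along characteristics.
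\end{proof}

The linearized system generates a strongly continuous semigroup $e^{t\mathcal L}$ on $X(\Omega)$. Existence follows by adding a small viscosity to $\cD$, and uniqueness follows from \eqref{e1}.

\begin{lemma}\label{linear}
There are $\mu_3\in(0,\mu_1)$ and a bounded linear functional $\xi$ on $X(\Omega)$ such that
\[
\|e^{t\mathcal L}y-\xi(y)\Phi\|\le Ce^{-\mu_3t}\|y\| .
\]
For a shallow front, $\xi=0$.
\end{lemma}
\begin{proof}
By \eqref{e1} and the Aubin--Lions lemma, the map $y(0)\mapsto h\in L^2(\Omega_R\times(0,t))$ is compact. So \eqref{e3} bounds $\|e^{t\mathcal L}y\|$ by $Ce^{-\mu_1t}\|y\|$ plus a compact seminorm of $y$. By Hennion's theorem \cite{He}, such an inequality implies that the essential spectral radius of $e^{\mathcal L}$ is at most $e^{-\mu_1}$. The semigroup is thus quasi-compact.

By \cite[Theorem V.3.7]{EN}, $\mathcal L$ then has finitely many spectral points in $\re\lambda\ge0$. They are eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace. The transverse Fourier coefficients of an eigenfunction solve \eqref{ev}, so the lemma follows from Theorem~\ref{spec}.
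\end{proof}

\begin{lemma}\label{contract}
There are $T,\delta_0,C_0>0$ with the following property. If $\|y(0)\|\le\delta_0$ and $|y(t)|_\infty\le\delta_0$ on $[0,T]$, then $\|y^\xi(T)\|\le\frac12\|y(0)\|$ for some $|\xi|\le C_0\|y(0)\|$. For a shallow front, $\xi=0$.
\end{lemma}
\begin{proof}
Let $C_0$ be the norm of the functional in Lemma~\ref{linear}, and let $T$ be a large number to be fixed below. Suppose that no $\delta_0$ works. Then there are solutions $y_j$ that violate the conclusion, with $\delta_j=\|y_j(0)\|\to0$ and $\sup_{[0,T]}|y_j|_\infty\to0$. By \eqref{e1}, $\delta_j>0$. Along a subsequence, $y_j(0)/\delta_j\rightharpoonup y_*$ in $X(\Omega)$, with $\|y_*\|\le1$.

We have $D(u_j)\to\cD$ locally uniformly. So \eqref{e1} and the Aubin--Lions lemma show that a subsequence of $y_j/\delta_j$ converges weakly, with first components converging strongly in $L^2_{\rm loc}(\Omega\times[0,T])$. We may pass to the limit in \eqref{pert}, and the limit is $e^{t\mathcal L}y_*$ by uniqueness.

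Put $\xi_j=\xi(y_*)\delta_j$. For a steep front, the translates of $(V,W,-\ln U)$ are differentiable in $X(\Omega)$, with derivative $\Phi$. Hence, for both types of front and large $j$, $\|y_j^{\xi_j}(0)\|\le C\delta_j$ with $C$ independent of $T$, and $|y_j^{\xi_j}|_\infty\le\delta_1$ on $[0,T]$. Moreover, the first component of $y_j^{\xi_j}/\delta_j$ converges in $L^2_{\rm loc}$ to that of $e^{t\mathcal L}y_*-\xi(y_*)\Phi$. Applying \eqref{e3} to $y_j^{\xi_j}$ and using Lemma~\ref{linear}, we get
\[
\limsup_{j\to\infty}\delta_j^{-2}\|y_j^{\xi_j}(T)\|^2\le Ce^{-2\mu_3T},
\]
with $C$ independent of $T$. Fixing $T$ with $Ce^{-2\mu_3T}<1/4$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonlin}]
We construct $\xi_0=0,\xi_1,\dots$ such that
\[
\|y^{\xi_j}(jT)\|\le2^{-j}\|y(0)\|,\qquad |\xi_{j+1}-\xi_j|\le C_02^{-j}\|y(0)\| .
\]
Suppose that $\xi_0,\dots,\xi_j$ have been found. By \eqref{e1} and the bound on the shifts, $\|y(t)\|\le C\delta$ on $[0,(j+1)T]$, with $C$ independent of $j$. By \eqref{e2}, $|y^{\xi_j}(t)|_\infty\le C(\delta+\delta^{1/n})$ on this interval. If $\delta$ is small, Lemma~\ref{contract} applies on $[jT,(j+1)T]$ and provides $\xi_{j+1}$.

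The shifts converge geometrically to some $\xi$, and \eqref{e1} controls the intermediate times. The theorem follows with $\mu=(\ln2)/T$.
\end{proof}

\section{Instability of traveling wave solutions}\label{s6}
Fix $c>0$, $d>1$ and $\theta>0$, and let
\[
H(\lambda)=\frac c{(\lambda+c)(2\lambda+1)} .
\]
The equation $H(\lambda)=1/2$ has a simple positive root. So we can fix a large $Q$ and a non-real $\lambda_0$ with $\re\lambda_0>0$ and $H(\lambda_0)=\frac12+i\pi/\ln Q$. Then $\lambda_0$ is a zero of
\[
\mathcal E(\lambda)=1+Q^{H(\lambda)-1/2}.
\]
Let $B$ be a closed disc centered at $\lambda_0$ that lies in $\{\re\lambda>0\}\setminus\R$ and contains no other zero of $\mathcal E$. Let $M$ be smooth and nonincreasing, equal to $\theta^2/8$ on $(-\infty,-1]$ and to $\theta^2/(8Q)$ on $[1,\infty)$. For small $\ve>0$ we take
\begin{equation}\label{ex}
r=\ve,\qquad D(u)=\frac{1-u}\ve\,M\Bigl(\frac{u-1/2}{\ve^{3/4}}\Bigr).
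\end{equation}
Then $(H_1)$ holds and $4rD_0=\theta^2/2$. Take any front with speed $\theta$, translated so that $U(0)=1/2$, and let $I=\{z:|U-1/2|\le\ve^{3/4}\}$. The constants below do not depend on $\ve$ or on the front.

\begin{lemma}\label{layer}
As $\ve\to0$, we have $G=O(\ve^{1/4})$ on $\R$, while $G=O(\ve)$ and $b^2\vp^2/\cD=O(\ve)$ outside $I$. Moreover $|I|=O(\ve^{-1/4})$ and $\int_IG\to\ln Q$. Uniformly for $|z|\le4\ve^{-1/2}$,
\[
U=\frac12+o(1),\qquad \frac{b\vp}\cD=G\Bigl(\frac1{2d}+o(1)\Bigr).
\]
\end{lemma}
\begin{proof}
Where $U\le3/4$ we have $\ell=\Theta/\cD\le C\ve$. Where $U\ge3/4$ we have $G=U'/p\le k$. The last statement of Lemma~\ref{profile} therefore gives $\sup\ell\le C\ve$. By Lemma~\ref{acid}, $U'\le C\ve p$ and $V\le Cp$. The bounds on $G$ follow from \eqref{ex}. Outside $I$ we have $b\le C/\ve$ and $\cD\ge p/(C\ve)$, so $b^2\vp^2/\cD\le C\ve V^2/p\le C\ve$.

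For $|z|\le5\ve^{-1/2}$ we get $U=\frac12+o(1)$ and $dW=p+\theta\sigma=\frac12+o(1)$. Since $V-W=O(\ve)$, also $V=\frac1{2d}+o(1)$. As $\mu_0$ is comparable to $\ve$, \eqref{Fb} shows that $\vp$ is comparable to $\ve$ on this interval, and \eqref{phi} gives $\vp'/\vp=O(\ve^{1/4})$ there.

The kernels in $\sigma=\cT(K*\vp)$ decay exponentially, and $\vp=O(\ve)$ everywhere. Hence $\sigma=(2d+o(1))\vp$ for $|z|\le4\ve^{-1/2}$. This gives the formula for $b\vp/\cD=G\vp/\sigma$. It also shows that $U'$ is comparable to $\ve$ there, which bounds $|I|$. Finally, $\int_IG$ is the logarithm of the ratio of the values of $\cD$ at the ends of $I$.
\end{proof}

Put $x=\ve^{1/2}z$. Fix $S\in C_c^\infty(1,2)$, to be chosen below. For $\lambda\in B$ and $t\in[0,1]$ consider
\begin{equation}\label{forced}
\lambda h=(\cD h')'+\theta h'+ah-(b\vp\rho)'+tS(x),
\end{equation}
where $\rho$ is given by \eqref{res} with $q=0$. We use the norm
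\[
[h]=\ve^{1/4}\|Nh\|_{L^2(dz)}+\sup_{|x|\le3}|h| .
\]
Let $D_-=\theta^2/16$ and $D_+=D_-/Q$. The limit problem is to find $h\in L^2(dx)$ with
\begin{equation}\label{lim}
\begin{gathered}
\lambda h=D_\pm h_{xx}+tS\quad(\pm x>0),\\
D_+h_x(0+)=D_-h_x(0-),\qquad h(0+)=Q^{H(\lambda)}h(0-).
\end{gathered}
\end{equation}

\begin{lemma}\label{limit}
Consider solutions of \eqref{forced} with $[h]\le1$, along a sequence on which $\ve\to0$ and $(\lambda,t)$ converges. A subsequence converges, locally uniformly in $x\ne0$, to a solution of \eqref{lim}. If this limit is zero, then $[h]\to0$.
\end{lemma}
\begin{proof}
We have $N'/N=O(\ve)$, so $N\to2$ for bounded $x$. By \eqref{res}, $|\rho|\le Ce^{-|\cdot|/C}*|h|$ in the variable $z$. Hence $\|N\rho\|_{L^2}\le C\|Nh\|_{L^2}$, and $\rho$ is bounded for $|x|\le2$. The flux $J=\ve^{1/2}(\cD h'+\theta h-b\vp\rho)$ satisfies
\begin{equation}\label{flux}
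J_x=(\lambda-a)h-tS,\qquad h_x=\frac{J-\ve^{1/2}\theta h}{\ve\cD}+\ve^{-1/2}\frac{b\vp}\cD\rho .
\end{equation}
On bounded $x$-intervals and outside $I$, $\ve\cD\to D_\pm$ and the coefficient of $\rho$ is $O(\ve^{1/2})$. The first equation bounds $J_x$ in $L^2_{\rm loc}$, and integrating the second over $(1,2)$ then bounds $J$. So a subsequence of $J$ converges locally uniformly, and $h$ converges uniformly on bounded $x$-intervals on either side of $I$, up to the ends of $I$. This gives the differential equation and the first transmission condition in \eqref{lim}.

By \eqref{flux} and Lemma~\ref{layer}, $h'=O(\ve^{1/4})$ for $|x|\le2$. So $h$ is nearly constant on the scale of the kernels in \eqref{res}, and on $I$
\[
\rho=\frac d{\lambda+1/2}\cdot\frac c{\lambda+c}\,h+o(1)=2dH(\lambda)h+o(1).
\]
Therefore
\[
h'=G\bigl(H(\lambda)h+o(1)\bigr)+O(\ve^{1/2})\quad\text{on }I .
\]
Integrating across $I$ gives the second transmission condition. It also shows that $\sup_I|h|\to0$ if the limit is zero.

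Finally, let $\vartheta(x)$ be a cutoff that vanishes for $|x|\le2$ and equals $1$ for $|x|\ge3$. Test \eqref{forced} with $\vartheta^2N^2\bar h$. Using $\cD\le C/\ve$, $|a|\le\ve$ and $b^2\vp^2/\cD=O(\ve)$ on the support of $\vartheta$, we get
\[
\re\lambda\int_{|x|>3}N^2|h|^2dx\le C\int_{2<|x|<3}|h|^2dx+o(1).
\]
This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unst}]
Let $h$ solve \eqref{lim}. For $x<0$ we have $h=h(0-)e^{\sqrt{\lambda/D_-}\,x}$. Multiplying the equation for $x>0$ by $e^{-\sqrt{\lambda/D_+}\,x}$ and integrating gives
\begin{equation}\label{solv}
\sqrt{\lambda D_-}\;\mathcal E(\lambda)\,h(0-)=t\int_0^\infty S(x)e^{-\sqrt{\lambda/D_+}\,x}dx .
\end{equation}
Choose $S$ so that this integral is nonzero at $\lambda_0$. Then \eqref{lim} has no solution for $\lambda=\lambda_0$ and $t>0$. For $\lambda\in\partial B$ and $t=0$, its only solution is zero.

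Suppose that, along a sequence $\ve\to0$, some front has no eigenvalue in $B$. In $L^2(N^2dz)$, the operator $h\mapsto\lambda h-(\cD h')'-\theta h'-ah$ is invertible for $\lambda\in B$ and small $\ve$, by the energy estimate. The map $h\mapsto(b\vp\rho)'$ is compact, because $h\mapsto\rho$ gains at least two derivatives while $b\vp$ and $(b\vp)'$ vanish at infinity. Any solution in this space of the homogeneous equation gives an eigenfunction in $X(\R)$. By the Fredholm alternative, \eqref{forced} with $t=1$ therefore has a solution $h_\lambda$ that is holomorphic in $\lambda$ on $B$.

The quantity $\max_{\partial B}[h_\lambda]$ stays bounded as $\ve\to0$. Otherwise we could divide by it and apply Lemma~\ref{limit} with $t\to0$, obtaining a nonzero solution of \eqref{lim} with $t=0$ and $\lambda\in\partial B$. By the maximum principle for holomorphic functions, $[h_{\lambda_0}]$ is bounded too. After division by this bound, Lemma~\ref{limit} gives a solution of \eqref{lim} with $\lambda=\lambda_0$ and $t>0$, contradicting \eqref{solv}.

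Hence, for all small $\ve$, every front with speed $\theta$ for the data \eqref{ex} has an eigenvalue in $B$.
\end{proof}

\end{document}
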